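\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\textup{(\theenumi)}}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\lk}{\mathfrak k}
\newcommand{\n}{\mathfrak n}
\newcommand{\ls}{\mathfrak s}
\newcommand{\lt}{\mathfrak t}
\newcommand{\bR}{\mathbb R}
\newcommand{\Pg}{\mathcal P_{\g}}
\newcommand{\dP}{\delta_{\mathcal P}}
\newcommand{\hook}{\mathbin{\lrcorner}}
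\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\begin{center}
  \LARGE\bfseries Multi-moment maps from curves
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
  Madsen and Swann showed that multi-moment maps exist for all groups
  whose second and third Lie algebra Betti numbers vanish.  We obtain
  this in a few lines by differentiating one left-invariant form on
  \( G\times\bR \).  A similar formula gives a short proof of their
  structure theorem for such groups.  The uniqueness assertion that
  accompanies their existence theorem turns out to be false as stated.
  We give counterexamples, prove that uniqueness holds after a natural
  normalisation, and determine exactly when the normalisation can be
  omitted.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

A symplectic action of a semi-simple Lie group always has a moment
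map, whatever the topology of the manifold.  The reason is algebraic:
the first two cohomology groups of the Lie algebra vanish.  Madsen and
Swann~\cite{MS} found the counterpart of this fact for a Lie group
\( G \) preserving a closed three-form \( c \) on a manifold \( M \).
The moment map is replaced by a \emph{multi-moment map}
\( \nu\colon M\to\Pg^* \), where \( \Pg\subset\Lambda^2\g \) is the
kernel of the Lie bracket.  The role of the semi-simple algebras passes
to the \emph{\( (2,3) \)-trivial} ones, those with
\( b_2(\g)=0=b_3(\g) \).

Their central result \cite[Theorem~3.5]{MS} concerns nearly effective
actions of connected groups and makes two assertions.  The first is
that a multi-moment map exists if \( \g \) is \( (2,3) \)-trivial.  The
second is that there is at most one as soon as \( b_2(\g)=0 \).  The
purpose of this paper is to give a simpler proof of the first assertion
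and to correct the second.

The simplest earlier proof of existence that we know is in
\cite[Lemma~3.4 and Theorem~3.14]{MS2}.  It establishes an extension of
Cartan's formula to multi-vector fields and uses it twice: once to
produce a cocycle \( \Psi \) on \( \g \), and again, after writing each
element of \( \Pg \) as a boundary, to differentiate a primitive
of~\( \Psi \).  The same formula underlies the later existence theory
for homotopy and weak moment maps \cite{CFRZ,FLZ,RW,Herman,MaR}.

We keep the candidate for \( \nu \) used in \cite{MS,MS2}, but dispense
with this calculus.  Given a curve in \( M \), we pull \( c \) back to
\( G\times\bR \).  The result has only two terms, and the statement
that it is closed is everything one needs.  No Lie derivatives or
brackets of vector fields on \( M \) occur, and the action need not be
effective.  The closest precedent is the work of Miti and
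Ryvkin~\cite[\S1.2]{MiR}, who, following~\cite{CFRZ}, use the pull-back
to \( G\times M \) to interpret the obstruction cocycle for homotopy
moment maps.  Our observation is that one curve at a time is enough,
and that the pull-back then replaces the Cartan formula altogether.

The uniqueness assertion cannot be proved as it stands.  It fails for a
four-dimensional group with \( b_2(\g)=0 \), and even for a
\( (2,3) \)-trivial group of dimension thirteen.  We have not seen this
noted before.  What is true, and what the argument of \cite{MS2}
shows, is uniqueness among multi-moment maps satisfying one additional
linear equation.  We prove this too, and show that the equation can be
omitted precisely when \( \g \) has no non-zero exact invariant
three-form.

Section~\ref{sec:def} contains the definitions and the calculation on
\( G\times\bR \).  The main theorem follows in section~\ref{sec:exist},
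together with the topological existence criteria of \cite{MS}.  In
section~\ref{sec:alg} we derive the structure of \( (2,3) \)-trivial
algebras from a single formula for Betti numbers.  The counterexamples
occupy section~\ref{sec:ex}.  We do not revisit the geometric
applications in~\cite{MS}, and we quote results by their numbers in the
arXiv versions.

\section{Main definitions}
\label{sec:def}

Throughout, \( c \) is a closed three-form on a non-empty manifold
\( M \), and \( G \) is a \emph{group of symmetries}: a Lie group acting
on the left and preserving~\( c \).  An element \( X \) of the Lie
algebra \( \g \) generates the vector field
\( X_m=\frac d{ds}\big|_0\exp(sX)\cdot m \).

We identify \( \Lambda\g^* \) with the left-invariant forms on \( G \)
and write \( \delta \) for their exterior derivative, so
\( \delta\alpha(X,Y)=-\alpha([X,Y]) \) for \( \alpha\in\g^* \).  The
cocycles, coboundaries, cohomology and Betti numbers of this complex
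are denoted by \( Z^i(\g) \), \( B^i(\g) \), \( H^i(\g) \) and
\( b_i(\g) \).  An element of \( \Lambda\g^* \) is called
\emph{invariant} if it is annihilated by the coadjoint action
of~\( \g \).

The \emph{Lie kernel} \( \Pg \) is the kernel of the bracket
\( \Lambda^2\g\to\g \).  Its annihilator is \( \delta\g^* \), so
restriction \( \pi\colon\Lambda^2\g^*\to\Pg^* \) identifies \( \Pg^* \)
with \( \Lambda^2\g^*/\delta\g^* \).  Hence \( \delta \) descends to a
\( G \)-equivariant map
\begin{equation}
  \label{eq:dP}
  \dP\colon\Pg^*\to Z^3(\g),\qquad \dP\circ\pi=\delta,
\end{equation}
with kernel \( H^2(\g) \) and image \( B^3(\g) \).

Evaluating \( c \) on generating vector fields gives a function
\( \Psi\colon M\to\Lambda^3\g^* \) and a one-form \( \eta \) on \( M \)
with values in \( \Lambda^2\g^* \):
\[
  \Psi(m)(X,Y,Z)=c(X_m,Y_m,Z_m),\qquad
  \eta(v)(X,Y)=c(X_m,Y_m,v)
\]
for \( v\in T_mM \).  Both are equivariant, since \( G \) preserves
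\( c \) and \( g_*X_m=(\Ad_gX)_{gm} \).

\begin{definition}
  A \emph{multi-moment map} \cite{MS} is a smooth equivariant map
  \( \nu\colon M\to\Pg^* \) with \( d\langle\nu,p\rangle=p\hook c \)
  for all \( p\in\Pg \); that is, with \( d\nu=\pi\eta \).  We call
  \( \nu \) \emph{normalised} if also \( \dP\nu=\Psi \).
\end{definition}

Up to sign, the normalisation is the last of the equations defining a
homotopy moment map~\cite{CFRZ}.  The following lemma is the only
calculation needed for the main theorem.

\begin{lemma}
  \label{lem:curve}
  We have \( \delta\Psi=0 \) and \( d\Psi=\delta\eta \).
\end{lemma}

\begin{proof}
  Let \( \gamma\colon\bR\to M \) be any curve and put
  \( f(g,t)=g\cdot\gamma(t) \).  The form \( f^*c \) on
  \( G\times\bR \) is left-invariant, so it is determined by its values
  at the points \( (e,t) \).  There \( f_*X=X_{\gamma(t)} \) and
  \( f_*\partial_t=\dot\gamma(t) \), which gives
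  \[
    f^*c=\Psi(\gamma)+dt\wedge\eta(\dot\gamma).
  \]
  Since \( c \) is closed,
  \[
    0=d(f^*c)=\delta\Psi(\gamma)
    +dt\wedge\Bigl(\frac d{dt}\Psi(\gamma)
    -\delta\eta(\dot\gamma)\Bigr),
  \]
  and the two terms vanish separately.
\end{proof}

\section{Existence and uniqueness}
\label{sec:exist}

\begin{theorem}
  \label{thm:main}
  Let \( G \) be a group of symmetries of \( (M,c) \) with
  \( b_2(\g)=0 \).
  \begin{enumerate}
  \item If \( b_3(\g)=0 \), then a normalised multi-moment map exists.
  \item There is at most one normalised multi-moment map.
  \item Suppose that \( G \) is connected and that \( \nu \) is a
    multi-moment map.  Then \( \nu \) is the only multi-moment map if
    and only if \( \g \) has no non-zero exact invariant three-form.
  \end{enumerate}
\end{theorem}

\begin{proof}
  As \( b_2(\g)=0 \), the map \( \dP \) is injective, which is (ii).
  If also \( b_3(\g)=0 \), then \( \dP \) is an isomorphism onto
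  \( Z^3(\g) \).  By Lemma~\ref{lem:curve} we may put
  \( \nu=\dP^{-1}\Psi \).  This map is smooth and equivariant, and
  \[
    d\nu=\dP^{-1}d\Psi=\dP^{-1}\delta\eta=\pi\eta,
  \]
  which proves (i).

  For (iii), the difference of two multi-moment maps is locally
  constant and equivariant, so its values are fixed by the connected
  group \( G \).  Conversely, any fixed element of \( \Pg^* \) may be
  added to \( \nu \).  Finally, \( \dP \) identifies the fixed elements
  of \( \Pg^* \) with those of \( B^3(\g) \).
\end{proof}

The role of the fixed elements of \( \Pg^* \) in (iii) is known; see
\cite[Theorem~7.4]{Herman} and \cite[\S3]{MaR}.  The proof in
\cite{MS} asserts that \( b_2(\g)=0 \) implies \( \Pg=[\g,\Pg] \),
which amounts to saying that zero is the only such element.  This is
the step contradicted by section~\ref{sec:ex}.

\begin{remark}
  The argument is the same for a closed form of any degree
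  \( r\geqslant2 \), the setting of \cite{MS2}.  One has
  \( f^*c=\Psi+(-1)^{r-1}dt\wedge\eta \), so
  \( (-1)^{r-1}\dP^{-1}\Psi \) is a multi-moment map whenever
  \( b_{r-1}(\g)=0=b_r(\g) \).
\end{remark}

For many groups the normalisation is not needed.  We recall a classical
fact of Chevalley and Eilenberg~\cite{CE}.

\begin{lemma}
  \label{lem:red}
  On a reductive Lie algebra, every exact invariant form is zero.
\end{lemma}

\begin{proof}
  The module \( \Lambda\g^* \) is completely reducible, so an exact
  invariant form has an invariant primitive.  But invariant forms are
  closed, because \( 2\delta=\sum_ie^i\wedge\ad^*_{e_i} \) for dual
  bases \( (e_i) \) and \( (e^i) \).
\end{proof}

\begin{corollary}
  Let \( G \) be connected with \( b_2(\g)=0 \).  If \( \g \) is
  reductive, or if some element of \( \g \) acts invertibly on
  \( \Lambda^3\g^* \), then each action of \( G \) has at most one
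  multi-moment map.  \qed
\end{corollary}

This covers the semi-simple groups and \( U(n) \).  It also covers the
\( (2,3) \)-trivial algebras obtained from positive gradings in
\cite[Corollary~4.4]{MS}, where one uses the grading element.

Replacing the curve by a surface yields the topological criteria of
\cite[Theorem~3.1]{MS}.  The averaging step below is taken from there.

\begin{theorem}
  Suppose \( b_1(M)=0 \).  A multi-moment map exists if \( G \) is
  compact, or if \( M \) is compact and has a \( G \)-invariant volume
  form.
\end{theorem}

\begin{proof}
  For a smooth map \( \sigma\colon\bR^2\to M \) put
  \( f(g,s,t)=g\cdot\sigma(s,t) \).  As in Lemma~\ref{lem:curve},
  \[
    f^*c=\Psi(\sigma)+ds\wedge\eta(\partial_s\sigma)
    +dt\wedge\eta(\partial_t\sigma)+ds\wedge dt\wedge\zeta
  \]
  for some \( \zeta\colon\bR^2\to\g^* \).  The \( ds\wedge dt \)
  component of \( d(f^*c)=0 \) reads
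  \( d\eta(\partial_s\sigma,\partial_t\sigma)=-\delta\zeta \).  Thus
  \( \pi\eta \) is closed, and hence exact.  The group acts on its
  primitives by \( (g\cdot\nu)(m)=g\cdot\nu(g^{-1}m) \), and we need a
  fixed point.  If \( G \) is compact, average any primitive
  over~\( G \).  Otherwise take the unique primitive with integral zero
  on each component of~\( M \).
\end{proof}

\section{(2,3)-trivial Lie algebras}
\label{sec:alg}

The structure of these algebras is described in
\cite[Theorems~4.1 and~4.3]{MS}.  The proof there uses the
Hochschild--Serre spectral sequence twice, the K\"unneth formula,
Dixmier's lower bounds for nilpotent algebras, and an inductive
construction to show that \( b_1(\g)=1 \).  Once solvability is known,
all of it follows from the next formula, which comes from Dixmier's
exact sequence~\cite{Dixmier}.  The formula appears in \cite{MS} as the
last step; the saving comes from using it first.

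\begin{lemma}
  \label{lem:betti}
  Let \( \lk \) be an ideal of codimension one in a finite-dimensional
  Lie algebra \( \g \), and put \( a_i=\dim H^i(\lk)^{\g} \).  Then
  \( b_i(\g)=a_i+a_{i-1} \).
\end{lemma}

\begin{proof}
  Write \( \g=\bR A\oplus\lk \), and let \( \theta\in\g^* \) have kernel
  \( \lk \) and \( \theta(A)=1 \).  For \( u,v\in\Lambda\lk^* \) we have
  \[
    \delta(u+\theta\wedge v)
    =\delta_{\lk}u+\theta\wedge(A\cdot u-\delta_{\lk}v).
  \]
  This is the formula used in Lemma~\ref{lem:curve}, with \( A \) in
  place of \( d/dt \).  The subcomplex \( \theta\wedge\Lambda\lk^* \)
  therefore gives the exact sequence
  \[
    H^{i-1}(\lk)\xrightarrow{\,A\,}H^{i-1}(\lk)\to H^i(\g)\to
    H^i(\lk)\xrightarrow{\,A\,}H^i(\lk).
  \]
  As \( \lk \) acts trivially on its own cohomology, the kernel and
  cokernel of \( A \) on \( H^j(\lk) \) both have dimension~\( a_j \).
\end{proof}

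\begin{theorem}
  Let \( \g \) be a non-zero finite-dimensional real Lie algebra.
  \begin{enumerate}
  \item If \( b_3(\g)=0 \), then \( \g \) is solvable.  It is not
    nilpotent unless it is \( \bR \) or \( \bR^2 \).
  \item The algebra \( \g \) is \( (2,3) \)-trivial if and only if it is
    solvable, its derived algebra \( \g' \) is nilpotent of codimension
    one, and \( H^i(\g')^{\g}=0 \) for \( i=1,2,3 \).  In this case
    \( \g \) is not a direct sum of two non-zero Lie algebras.
  \end{enumerate}
\end{theorem}

\begin{proof}
  If \( \g \) is not solvable, Levi's theorem gives a semi-simple
  subalgebra \( \ls\ne0 \) and a homomorphism \( \g\to\ls \) that is the
  identity on \( \ls \).  So \( H^3(\ls) \) injects into \( H^3(\g) \).
  With \( K \) the Killing form of \( \ls \), the three-form
  \( K([X,Y],Z) \) is invariant and non-zero.  It is thus closed and,
  by Lemma~\ref{lem:red}, not exact.  Hence \( b_3(\g)\ne0 \).

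  Now let \( \g \) be solvable, and apply Lemma~\ref{lem:betti} to any
  hyperplane \( \lk\supset\g' \).  If \( \g \) is nilpotent, then \( A \)
  acts nilpotently, so \( a_i>0 \) whenever \( b_i(\lk)>0 \).  Induction
  on the dimension gives \( b_i(\g)>0 \) for
  \( 0\leqslant i\leqslant\dim\g \).  Thus \( b_3(\g)=0 \) forces
  \( \dim\g\leqslant2 \), and (i) follows.

  For (ii), the lemma reads
  \[
    b_1(\g)=1+a_1,\qquad b_2(\g)=a_1+a_2,\qquad b_3(\g)=a_2+a_3.
  \]
  So \( \g \) is \( (2,3) \)-trivial exactly when \( a_1=a_2=a_3=0 \).
  In that case \( b_1(\g)=1 \), so \( \lk=\g' \), which is nilpotent by
  Lie's theorem.  A direct sum of two non-zero solvable algebras has
  \( b_1\geqslant2 \), and this gives the last assertion.
\end{proof}

\section{Examples of non-uniqueness}
\label{sec:ex}

Nothing above depends on this section.  Suppose that \( G \) is
connected, that \( b_2(\g)=0 \), and that \( \g \) has a non-zero exact
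invariant three-form.  By Theorem~\ref{thm:main}(iii), \emph{no} action
of \( G \) has a unique multi-moment map.  Free actions with
multi-moment maps certainly exist: take \( M=G \) and \( c=0 \), or, for
a non-degenerate example, \( M=\Lambda^2T^*G \) as in
\cite[\S5.1]{MS}.  It remains to find such Lie algebras.

\subsection{The split oscillator algebra}

\begin{example}
  Let \( \g \) have basis \( A,x,y,z \) and non-zero brackets
  \[
    [A,x]=x,\qquad [A,y]=-y,\qquad [x,y]=z.
  \]
  For the Heisenberg ideal \( \lk=\langle x,y,z\rangle \) we have
  \[
    H^1(\lk)=\langle x^*,y^*\rangle,\qquad
    H^2(\lk)=\langle x^*\wedge z^*,\,y^*\wedge z^*\rangle,
  \]
  and \( A \) has eigenvalues \( \pm1 \) on each.  So \( b_2(\g)=0 \) by
  Lemma~\ref{lem:betti}; see also~\cite{Duong}.  On the other hand,
  \( \delta(A^*\wedge z^*)=A^*\wedge x^*\wedge y^* \) is invariant,
  since it is the pull-back of a volume form on the unimodular algebra
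  \( \g/\bR z \).
\end{example}

\subsection{A (2,3)-trivial example}

Let \( \n \) be the filiform algebra with basis \( x,y_0,y_1,y_2,y_3 \)
and brackets
\[
  [x,y_i]=y_{i+1},\qquad [y_i,y_j]=0,\qquad\text{where }y_4=0.
\]
Let \( \lt \) be Abelian with basis \( T_1,T_2 \) and dual basis
\( \alpha,\beta \).  Form \( \h=\lt\ltimes\n \), giving \( x \) the weight
\( \alpha \) and \( y_i \) the weight \( i\alpha+\beta \).  We work inside
the cotangent algebra \( \h\ltimes\h^* \) (cf.~\cite{Bordemann}), in
which \( \h^* \) is an Abelian ideal carrying the coadjoint action.  Put
\[
  \lk=\n\ltimes\h^*,\qquad A=T_1+\sqrt2\,T_2,\qquad \g=\bR A\oplus\lk.
\]

\begin{proposition}
  The thirteen-dimensional Lie algebra \( \g \) is \( (2,3) \)-trivial
  and has a non-zero exact invariant three-form.
\end{proposition}

\begin{proof}
  The pairing of \( \h \) with \( \h^* \) defines an invariant symmetric
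  bilinear form \( B \) on \( \h\ltimes\h^* \).  So
  \( \phi(X,Y,Z)=B([X,Y],Z) \) restricts to an invariant three-form on
  \( \g \).  It is non-zero, as \( \phi(x,y_0,\xi)=\xi(y_1) \) for
  \( \xi\in\h^* \).  It is closed, so it will be exact once we know that
  \( b_3(\g)=0 \).

  The complex \( \Lambda\lk^*=\Lambda\n^*\otimes\Lambda\h \) splits
  according to the degree in \( \h \), giving
  \[
    H^i(\lk)=\bigoplus_{p+q=i}H^p(\n,\Lambda^q\h).
  \]
  The algebra \( \lt \) acts diagonally, with weights in
  \( \mathbb Z\alpha+\mathbb Z\beta \), and only the zero weight
  vanishes on \( A \).  By Lemma~\ref{lem:betti} it suffices to show
  that the weight zero part of \( H^p(\n,\Lambda^q\h) \) vanishes for
  \( 1\leqslant p+q\leqslant3 \).  All cochains below have weight zero.

  \emph{Case \( q=0 \).}  There are no non-zero cochains.

  \emph{Case \( p=0 \).}  The cochains are the elements of
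  \( \Lambda^q\lt \).  No non-zero one is a cocycle: \( \lt \) acts
  faithfully on \( \n \), we have
  \( x\cdot(T_1\wedge T_2)=T_2\wedge x \), and \( \Lambda^3\lt=0 \).

  \emph{Case \( (p,q)=(1,1) \).}  A cocycle is a derivation of \( \n \)
  that rescales the generators \( x \) and \( y_0 \).  It therefore
  equals \( \ad_T \) for some \( T\in\lt \), and is a coboundary.

  \emph{Case \( (p,q)=(2,1) \).}  A cochain sends \( x\wedge y_i \) to a
  multiple of \( y_{i+1} \), for \( i=0,1,2 \), and vanishes on the other
  basis elements.  The coboundary of the map \( x\mapsto0 \),
  \( y_i\mapsto\varepsilon_iy_i \) sends \( x\wedge y_i \) to
  \( (\varepsilon_i-\varepsilon_{i+1})y_{i+1} \).  So every cochain is a
  coboundary.

  \emph{Case \( (p,q)=(1,2) \).}  A cocycle
  \( F\colon\n\to\Lambda^2\h \) satisfies
  \begin{equation}
    \label{eq:cocycle}
    F([u,v])=u\cdot F(v)-v\cdot F(u),
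  \end{equation}
  and has \( F(x)=S\wedge x \), \( F(y_0)=T\wedge y_0 \) for some
  \( S,T\in\lt \).  Subtracting a multiple of the coboundary of
  \( T_1\wedge T_2 \), we may assume that \( S=\lambda T_1 \).  Write
  \( T=\mu T_1+\rho T_2 \).  Applying \eqref{eq:cocycle} to
  \( [x,y_i]=y_{i+1} \) gives inductively, for
  \( 1\leqslant i\leqslant4 \),
  \[
    F(y_i)=(iS+T)\wedge y_i+k_i\,x\wedge y_{i-1},
  \]
  where \( k_1=-\mu \) and \( k_{i+1}=k_i-2i\lambda-\mu \).  Since
  \( y_4=0 \), we get \( 0=k_4=-4\mu-12\lambda \).  Next apply
  \eqref{eq:cocycle} to \( [y_1,y_2]=0 \).  Modulo \( y_1\wedge y_2 \),
  the right-hand side is \( -k_1\,y_0\wedge y_3 \).  Hence \( \mu=0 \),
  and so \( \lambda=0 \).  Now \( F(x)=0 \) and
  \( F(y_i)=\rho\,T_2\wedge y_i \), and the relation \( [y_0,y_1]=0 \)
  gives \( -2\rho\,y_0\wedge y_1=0 \).  Thus \( F=0 \).
\end{proof}

\begin{thebibliography}{99}
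\small

\bibitem{Bordemann}
M.~Bordemann, \emph{Nondegenerate invariant bilinear forms on
nonassociative algebras}, Acta Math. Univ. Comenianae \textbf{66}
(1997), 151--201.

\bibitem{CFRZ}
M.~Callies, Y.~Fr\'egier, C.~L. Rogers and M.~Zambon, \emph{Homotopy
moment maps}, Adv. Math. \textbf{303} (2016), 954--1043,
arXiv:1304.2051.

\bibitem{CE}
C.~Chevalley and S.~Eilenberg, \emph{Cohomology theory of Lie groups
and Lie algebras}, Trans. Amer. Math. Soc. \textbf{63} (1948), 85--124.

\bibitem{Dixmier}
J.~Dixmier, \emph{Cohomologie des alg\`ebres de Lie nilpotentes}, Acta
Sci. Math. Szeged \textbf{16} (1955), 246--250.

\bibitem{Duong}
M.~T. Duong, \emph{The Betti numbers for a family of solvable Lie
algebras}, arXiv:1404.5023.

\bibitem{FLZ}
Y.~Fr\'egier, C.~Laurent-Gengoux and M.~Zambon, \emph{A cohomological
framework for homotopy moment maps}, arXiv:1409.3142.

\bibitem{Herman}
J.~Herman, \emph{Existence and uniqueness of weak homotopy moment
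maps}, arXiv:1711.02572.

\bibitem{MS}
T.~B. Madsen and A.~Swann, \emph{Multi-moment maps}, Adv. Math.
\textbf{229} (2012), 2287--2309, arXiv:1012.2048.

\bibitem{MS2}
T.~B. Madsen and A.~Swann, \emph{Closed forms and multi-moment maps},
Geom. Dedicata \textbf{165} (2013), 25--52, arXiv:1110.6541.

\bibitem{MaR}
L.~Mammadova and L.~Ryvkin, \emph{On the extension problem for weak
moment maps}, arXiv:2001.00264.

\bibitem{MiR}
A.~M. Miti and L.~Ryvkin, \emph{Multisymplectic actions of compact Lie
groups on spheres}, arXiv:1906.08790.

\bibitem{RW}
L.~Ryvkin and T.~Wurzbacher, \emph{Existence and unicity of co-moments
in multisymplectic geometry}, arXiv:1411.2287.

\end{thebibliography}

\end{document}
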